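\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mX}{\mathcal{X}}

\begin{document}

\title{Necessary conditions for asymptotic equivalence to Gaussian white noise over general parameter spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
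\noindent Density estimation on the unit interval is asymptotically equivalent to Gaussian white noise for H\"older smoothness above $1/2,$ the range in which the density can be estimated faster than $n^{-1/4}.$ We prove converse results that involve no smoothness and hold on any sample space. For every parameter space, asymptotic equivalence forces its $m$-dimensional symmetric convex subsets to have volume $o(1/m)^m$ in the Fisher metric, and this order cannot be improved. For every symmetric convex parameter space, we bound the minimax risk in terms of the Le Cam deficiencies. In particular, equivalence at a polylogarithmic rate is possible only if the density can be estimated faster than $n^{-1/4}.$ The results also cover Poisson intensity estimation and regression with random design.
\end{abstract}

\paragraph{AMS 2020 Subject Classification:}
Primary 62B15; secondary 62G07, 62G20, 52A23.

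\paragraph{Keywords:} Asymptotic equivalence; Le Cam deficiency; density estimation; Poisson intensity estimation; minimax risk; convex bodies.

\section{Introduction}
\label{sec.intro}

Suppose we observe $n$ independent draws from an unknown density $f\in\Theta,$ or a Poisson process with intensity $nf.$ Nussbaum \cite{nussbaum1996} showed that both experiments are asymptotically equivalent, in Le Cam's sense, to observing
\begin{align}
	dY_t = 2\sqrt{f(t)}\,dt + n^{-1/2}dW_t, \quad t\in[0,1],
	\label{eq.GWN}
\end{align}
if $\Theta$ is a H\"older ball of smoothness $\beta>1/2$ whose elements are bounded away from zero. Brown and Zhang \cite{brown1998} proved that this fails for $\beta=1/2.$ Ray and Schmidt-Hieber \cite{ray2018} found the order of the Le Cam distance for $1/2<\beta\leq 1,$ including its dependence on the size of the densities. For densities bounded away from zero it is
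\begin{align}
	n^{\frac{1-2\beta}{4\beta+2}} = \sqrt n \cdot n^{-\frac{2\beta}{2\beta+1}}.
	\label{eq.RS}
\end{align}
The second factor is the minimax squared risk. On the H\"older scale, equivalence therefore holds exactly when $f$ can be estimated faster than $n^{-1/4}.$

The same rate appears in proofs of equivalence, which usually begin by localizing the experiment around a preliminary estimator, see for instance (2.15) in Brown et al.\ \cite{brown2004}. This article asks whether such a rate is needed by the proofs only or is forced by equivalence itself. One might hope that a class without the local structure of a H\"older ball could be much larger and still admit the approximation \eqref{eq.GWN}. Candidates are balls in reproducing kernel Hilbert spaces, ranges of smoothing operators and linear families with nearly Gaussian scores.

We show that convex classes leave essentially no room for this. Let $\delta_n$ denote the deficiency of white noise with respect to the sample or the Poisson process. The basic estimate is that, on any sample space,
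\begin{align}
	\delta_n \gtrsim 1\wedge \frac{m^2}{n}
	\label{eq.basic}
\end{align}
whenever $\Theta$ contains a symmetric convex set of dimension $m\geq \log^4 n$ which is at least as large as the noise, as measured by Gaussian measure. Nothing is assumed about the functions spanning this set. If their amplitudes are moderate, the bound improves to $m/\sqrt n$ up to a logarithm, in agreement with \eqref{eq.RS}.

We draw two conclusions. The first is a condition on volumes, free of logarithms, which every parameter space must satisfy for equivalence to hold. It contains the nonequivalence at $\beta=1/2,$ and it shows that a convex class of uniformly bounded densities must be totally bounded. The second concerns convex classes with a centre of symmetry, such as small balls of an arbitrary function space. For these, $\delta_n=O(\log^{-5}n)$ implies that the minimax squared risk is $o(n^{-1/2}),$ and faster decay of $\delta_n$ implies faster estimation. For example, if the minimax squared risk over such a class is not $o(n^{-1/2}),$ then no transformation turns white noise into Poisson or i.i.d.\ data with polynomially small error.

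General sufficient conditions for Gaussian approximation go back to Le Cam \cite{lecam1985}, who treated families of finite metric dimension. Conditions of Besov type are given in \cite{brown2004}, and for regression with random design see \cite{brown2002,jirak2026}. The negative results for these models that we know of all concern particular smoothness classes \cite{efromovich1996,brown1998,ray2018,ray2019}. The closest is the lower bound in \cite{ray2018}. It uses perturbations with disjoint supports, so that the likelihood factorizes, and detects the skewness of each factor by an Edgeworth expansion. A general convex class need not contain such perturbations, and the third moments of its scores may all vanish. Like \cite{brown1998,ray2018} we compare Bayes risks, but we detect a different quantity, namely the fluctuations of the observed information matrix. These are closely related to Efron's statistical curvature \cite{efron1975}, and on a linear family they are twice as large for Poisson data as for white noise. To turn this factor two into a difference of risks, we write the parameter as a sum of two vectors and choose a prior under which they would be conditionally i.i.d.\ given the data if the observed information were constant.

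The passage from \eqref{eq.basic} to volumes and risks relies on known tools from convex geometry: Milman's ellipsoid, Pisier's $K$-convexity argument and a summation in the spirit of Milman and Pisier \cite{milman1987}. These are described in \cite{pisier1989}.

{\it Notation:} We write $a\lesssim b$ if $a\leq Cb$ for a constant $C,$ and $a\asymp b$ if also $b\lesssim a.$ Constants $c,C$ may change from line to line. Minimum and maximum are $\wedge$ and $\vee.$ The symbol $|\cdot|$ denotes the Euclidean norm of a vector and the Frobenius norm of a matrix, and $W_+$ is the positive part of a symmetric matrix $W.$ Inequalities between matrices refer to the semidefinite order. The standard Gaussian measure on $\R^m$ is $\gamma_m.$ A set $K$ is symmetric if $K=-K.$

\section{Main results}
\label{sec.main}

Let $\mu$ be a $\sigma$-finite measure on a standard Borel space $\mX$ and let $\Theta$ be a set of probability densities with respect to $\mu.$

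{\it Density estimation $\mE_n^D(\Theta)$:} The data are $n$ independent random variables with density $f\in\Theta.$

{\it Poisson intensity estimation $\mE_n^P(\Theta)$:} The data are a Poisson process on $\mX$ with intensity measure $nf\mu.$

{\it Gaussian white noise experiment $\mE_n^G(\Theta)$:} The data are the function $2\sqrt{nf}$ plus standard white noise on $L^2(\mu).$ For Lebesgue measure on $[0,1]$ this is \eqref{eq.GWN}.

With $\delta(\cdot,\cdot)$ the Le Cam deficiency, recalled in Appendix \ref{sec.LeCam}, set
\begin{align*}
	\delta_n=\delta_n(\Theta):=\delta\big(\mE_n^G(\Theta),\mE_n^D(\Theta)\big)\wedge\delta\big(\mE_n^G(\Theta),\mE_n^P(\Theta)\big).
\end{align*}
This is a lower bound for both Le Cam distances. Hence $\delta_n\to0$ if either experiment is asymptotically equivalent to white noise.

{\it Volumes:} Given a density $f_0,$ write $P_0=f_0\mu$ and let $\|\cdot\|$ be the norm of $L^2(P_0).$ Thus $\|g\|$ is the length of the perturbation $f_0g$ in the Fisher metric at $f_0.$ Let $V_m(\Theta)$ be the supremum of the volumes of all $m$-dimensional symmetric convex sets $K\subset L^2(P_0)$ with $f_0(1+K)\subset\Theta,$ where $f_0$ ranges over $\Theta.$ Since densities are non-negative, the elements of such a set satisfy $|g|\leq1.$

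\begin{thm}[Necessary condition on volumes]
\label{thm.vol}
There is an absolute constant $c>0$ such that for every parameter space $\Theta,$
\begin{align*}
	\limsup_{n\to\infty}\delta_n(\Theta)\geq c\Big(1\wedge\limsup_{m\to\infty}\, mV_m(\Theta)^{1/m}\Big)^2.
\end{align*}
In particular, asymptotic equivalence implies $V_m(\Theta)^{1/m}=o(1/m).$
\end{thm}

The order $o(1/m)$ is optimal. Let $(\psi_{lk})$ be the Haar wavelets and let $\varepsilon_l\leq1/2$ tend to zero arbitrarily slowly. The union over $l$ of the cubes $\{1+\sum_kx_k\psi_{lk}:|x_k|\leq\varepsilon_l2^{-l}\}$ satisfies the assumptions of Theorem 1 in \cite{brown2004}, so equivalence holds for it, while $mV_m^{1/m}\geq\varepsilon_l$ for $2^{l-1}<m\leq2^l.$

A H\"older ball on $[0,1]^d$ contains cubes spanned by $m$ disjoint bumps with side length of order $m^{-\beta/d-1/2}.$ Theorem \ref{thm.vol} then gives the familiar requirement $\beta>d/2.$ Applied to simplices, it gives a qualitative statement.

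\begin{cor}
\label{cor.compact}
If $\Theta$ is convex and uniformly bounded and $\delta_n(\Theta)\to0,$ then $\Theta$ is totally bounded in $L^2(\mu).$
\end{cor}

We turn to estimation rates. Suppose that $\Theta$ is convex with centre of symmetry $f_0,$ that is, $\Theta=f_0(1+\mG)$ for a symmetric convex set $\mG\subset L^2(P_0).$ The minimax risk in the density experiment is
\begin{align*}
	R_n(\Theta):=\inf_{\widehat f}\sup_{f\in\Theta}\E_f\int\frac{(\widehat f-f)^2}{f_0}\,d\mu.
\end{align*}
For densities bounded above and away from zero, it has the same order as the squared $L^2$ and Hellinger risks.

\begin{thm}[Necessary condition on the minimax risk]
\label{thm.risk}
Let $\Theta=f_0(1+\mG)$ with $\mG$ symmetric and convex, and suppose that $\delta_n\to0.$
\begin{itemize}
\item[(i)] For all sufficiently large $n,$
\begin{align}
	R_n(\Theta)\lesssim\frac1{\sqrt n}\sum_{k\in\{n,2n,4n,\ldots\}}\delta_k^{1/2}\log k+\frac{\log^5n}{n}.
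	\label{eq.risk}
\end{align}
In particular, $R_n(\Theta)=o(n^{-1/2})$ if $\delta_n=O(\log^{-5}n).$
\item[(ii)] Suppose that for some $A$ and all large $n,$ the set $\mG$ lies within distance $n^{-1/2}$ of a subspace of $L^2(P_0)$ of dimension at most $n^A.$ Then $R_n(\Theta)=o(n^{-1/2}\log^2n),$ however slowly $\delta_n$ tends to zero.
\item[(iii)] Suppose that $\|g\|_\infty^2\lesssim\|g\|$ on $\mG.$ Then \eqref{eq.risk} holds with $\delta_k\log k$ in place of $\delta_k^{1/2}.$ In particular, $\delta_n=O(n^{-a})$ with $0<a<1/2$ implies $R_n(\Theta)\lesssim n^{-1/2-a}\log^2n.$
\end{itemize}
\end{thm}

The condition in (ii) asks that the Kolmogorov widths decay at some polynomial rate. The inequality in (iii) holds on H\"older balls with $\beta\geq d/2,$ and by \eqref{eq.RS} the conclusion of (iii) is sharp up to the logarithm. One half of the relation ``Le Cam distance $\asymp\sqrt n\,\times$ minimax risk'' is therefore a general fact. Since $\delta_n(\Theta)$ increases with $\Theta,$ the theorem applies to each symmetric convex subset of an arbitrary parameter space.

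Both theorems rest on the following estimate, in which $\Theta$ may depend on $n.$

\begin{thm}[Lower bound for the Le Cam deficiency]
\label{thm.lb}
For every $L>0$ there exist $c>0$ and $n_0$ with the following property. Let $n\geq n_0,$ $m\geq\log^4n$ and $0<\eta\leq1.$ Let $f_0$ be a density, let $e=(e_1,\ldots,e_m)$ be orthonormal in $L^2(P_0),$ and let $K\subset\R^m$ be bounded, symmetric and convex with $\gamma_m(K)\geq \exp(-Lm).$ Suppose that for every $x\in K$ there is a function $g$ with
\begin{align}
	f_0(1+g)\in\Theta,\qquad|g|\leq\eta,\qquad\|g-n^{-1/2}x\cdot e\|\leq n^{-3}.
	\label{eq.approx}
\end{align}
Then, with $u=1\wedge(m/\sqrt n)$ and $w=u\vee\eta^2,$
\begin{align*}
	\delta_n(\Theta)\geq\frac{c\,u^2}{w(1+\log(1/w))}\geq c\,u^2.
\end{align*}
\end{thm}

If $\eta^2\lesssim u,$ the bound is $u$ up to a logarithm. For H\"older balls on $[0,1]$ we may take $m\asymp n^{1/(2\beta+1)}$ and obtain \eqref{eq.RS} up to a factor $\log n.$ The same $m,$ with $K$ a Euclidean ball, works if $\mG$ is an ellipsoid with semi-axes of order $j^{-\beta},$ $\beta>1/2.$ This gives $\delta_n\gtrsim n^{(1-2\beta)/(2\beta+1)}$ for arbitrary eigenfunctions, and the order \eqref{eq.RS} divided by $\log n$ if they are uniformly bounded.

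{\it Regression with random design:} Here we observe $n$ independent pairs $(X_i,Y_i),$ where $X_i$ has a known distribution $P_0$ and, given $X_i,$ the response $Y_i$ is $\mathcal N(f(X_i),1).$ The regression function lies in a set $\Theta$ of functions bounded by one. The corresponding white noise experiment has drift $\sqrt nf$ on $L^2(P_0).$

\begin{thm}[Necessary conditions in regression]
\label{thm.reg}
Let $\delta_n$ be the deficiency of this white noise experiment with respect to the regression experiment. Then Theorems \ref{thm.vol}--\ref{thm.lb} hold with $f_0+g$ in place of $f_0(1+g)$ and with the loss $\|\widehat f-f\|^2.$
\end{thm}

For example, consider additive densities or regression functions on $[0,1]^d,$ with uniform $P_0$ and components in a H\"older ball of smoothness $\beta>1/2.$ Each coordinate supplies about $n^{1/(2\beta+1)}$ orthogonal bumps of mean zero and norm of order $n^{-1/2}.$ Using at most $\sqrt n$ bumps in total keeps their sum uniformly small. Theorem \ref{thm.lb}, with $K$ a cube, shows that equivalence requires $d=o(n^{(2\beta-1)/(4\beta+2)}).$ This complements the sufficient conditions for additive regression in growing dimension obtained in \cite{jirak2026}.

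Our conditions are necessary but not sufficient. Balls of bounded variation have risk of order $n^{-2/3},$ yet they contain pairs of densities that differ by a constant on intervals of length $1/n,$ and such binary experiments are not asymptotically Gaussian. We also do not know whether $\delta_n\to0$ alone implies $R_n(\Theta)=o(n^{-1/2}),$ or whether symmetry can be dropped from Theorem \ref{thm.risk}.

Section \ref{sec.heuristics} explains the idea of the lower bound, and Section \ref{sec.linear} carries it out for linear families. Theorem \ref{thm.lb} is proved in Section \ref{sec.lb} and the remaining results in Section \ref{sec.geometry}. The appendix contains three technical lemmas and the facts we use about deficiencies.

\section{Heuristics for the lower bound}
\label{sec.heuristics}

This section is informal and is not used in the proofs. Consider the intensities $(1+\theta\cdot\phi)\Lambda,$ where $\Lambda=nP_0,$ $\phi=n^{-1/2}e$ and $\theta\in\R^m.$ To second order in $\theta,$ the log-likelihood in both the Poisson and the Gaussian experiment is
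\begin{align*}
	S\cdot\theta-\tfrac12|\theta|^2-\tfrac\kappa2\,\theta^\top W\theta.
\end{align*}
Here $S$ is the score and $W$ is the integral of $\phi\phi^\top$ against the noise. The expansions $\log(1+t)\approx t-t^2/2$ and $2\sqrt{1+t}-2\approx t-t^2/4$ give $\kappa=1$ for the Poisson process and $\kappa=1/2$ for white noise. The matrix $W$ cannot be small, whatever the functions $e_j$ are, since by Jensen's inequality
\begin{align*}
	\E|W|^2\approx\int|\phi|^4\,d\Lambda\geq\frac{m^2}n.
\end{align*}

A natural way to exploit $W$ is to let the statistician choose the directions in which the estimation error is measured. However, the prior must be supported on an arbitrary convex set, whose boundary affects the posterior covariance far more than $W$ does. We therefore write $\theta=\theta_1+\theta_2$ and include in the prior a factor that cancels the deterministic interaction $\exp(-\theta_1\cdot\theta_2).$ If $W$ were zero, $\theta_1$ and $\theta_2$ would be i.i.d.\ under the posterior. Then $(\theta_1-y)^\top A(\theta_2-y)$ would have non-negative posterior mean for every $y$ and every $A\geq0.$ The only way to make this mean negative is to use the remaining interaction $\exp(-\kappa\,\theta_1^\top W\theta_2).$ Subject to $|A|\leq1,$ the best achievable value is about $-\kappa|W_+|,$ and this differs between the experiments by a term of order $m/\sqrt n.$

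\section{A lower bound for linear families}
\label{sec.linear}

Fix a smooth odd function $\chi$ with $\chi(t)=t$ for $|t|\leq1/2,$ $0\leq\chi'\leq1$ and $|\chi|\leq3/4,$ which is constant on $[1,\infty).$ Let $\Lambda$ be a finite measure and $\phi$ a bounded $\R^m$-valued function. For $\theta\in\R^m$ put $g_\theta=\chi(\theta\cdot\phi).$ Let $P_\theta$ be the law of a Poisson process with intensity $(1+g_\theta)\Lambda,$ and let $Q_\theta$ be the law of $2\sqrt{1+g_\theta}$ plus standard white noise on $L^2(\Lambda).$

Let $K\subset\R^m$ be bounded, symmetric and convex with non-empty interior. For $0<\tau\leq1/8,$ let $\pi=\pi_K$ be the distribution of a pair $(\theta_1,\theta_2)\in K\times K$ with density proportional to
\begin{align}
	\exp\Big(-\tfrac12|\theta_1|^2-\tfrac12|\theta_2|^2+\tfrac\tau2|\theta_1+\theta_2|^2\Big).
	\label{eq.prior}
\end{align}
Throughout, $\theta=\theta_1+\theta_2.$

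\begin{prop}
\label{prop.main}
There are absolute constants $\tau\in(0,1/8]$ and $c>0$ such that the following holds. Set $J=\int\phi\phi^\top d\Lambda$ and $v=\int|\phi|^4d\Lambda,$ and suppose that $v>0$ and
\begin{align}
	\E_\pi\theta_1\theta_1^\top\geq(1-\tau)I,\qquad J\leq\tau I,\qquad\sup|\phi|^4\leq v\leq\tau^2.
	\label{eq.assump}
\end{align}
Then every Markov kernel $M$ satisfies
\begin{align*}
	\E_\pi\|MQ_\theta-P_\theta\|_{\TV}\geq\frac{c\sqrt v}{\log(1/v)}.
\end{align*}
\end{prop}

The proof takes up this section. All implicit constants in it are absolute and do not depend on $\tau,$ which is fixed at the very end. The symbol $\E$ refers to the joint law of $(\theta_1,\theta_2)$ and the data in the experiment under consideration.

\subsection{The posterior distribution}

To both experiments we add an observation $U\sim\mathcal N((\tau I-J)\theta,\tau I-J),$ independent of the other data given $(\theta_1,\theta_2).$ The gradient of its log-likelihood is $U-(\tau I-J)\theta.$

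We treat the two experiments together and abbreviate $t=\theta\cdot\phi.$ In the Poisson experiment, let $\xi$ be the observed point measure minus $\Lambda,$ and set
\begin{align*}
	d=\chi,\qquad a=\frac{\chi'}{1+\chi},\qquad\kappa=1.
\end{align*}
In the Gaussian experiment, view the observation as a random measure with mean $2\sqrt{1+g_\theta}\,\Lambda,$ let $\xi$ be this measure minus $2\Lambda,$ and set
\begin{align*}
	d=2\sqrt{1+\chi}-2,\qquad a=d',\qquad\kappa=\tfrac12.
\end{align*}
In both cases $\xi=\xi^\circ+d(t)\Lambda,$ where $\xi^\circ$ is centered given the parameter. It is a compensated Poisson process with intensity $(1+g_\theta)\Lambda$ in the first case and white noise with intensity $\Lambda$ in the second. The log-likelihood has a version that is smooth in $\theta,$ with gradient $\int\phi\,a(t)\,d\xi^\circ.$ Since $a$ and $d$ are bounded, Taylor expansion gives, for all real $t,$
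\begin{align}
	|d(t)|\lesssim|t|,\qquad|d(t)-t|+|a(t)-1+\kappa t|\lesssim t^2.
	\label{eq.taylor}
\end{align}
Define the statistics $S=\int\phi\,d\xi+U$ and $W=\int\phi\phi^\top d\xi.$ Using $J\theta=\int\phi\,t\,d\Lambda,$ the gradient of the full log-likelihood equals
\begin{align}
	S-\tau\theta-\kappa W\theta+R,
	\label{eq.score}
\end{align}
where
\begin{align*}
	R=\int\phi\,\big(a(t)-1+\kappa t\big)\,d\xi^\circ+\int\phi\,\big(t-d(t)+\kappa t\,d(t)\big)\,d\Lambda.
\end{align*}

Let $\omega$ be the distribution on $K$ with density proportional to $\exp(S\cdot x-|x|^2/2).$ Denote its mean by $\bar x$ and its covariance by $\Sigma.$ By Lemma \ref{lem.logconcave}(i), $\Sigma\leq I.$ For $0\leq r\leq1,$ let $\nu_r$ be the probability measure proportional to
\begin{align*}
	e^{-rQ}\,(\omega\otimes\omega),\qquad Q:=\tfrac12\theta^\top W\theta.
\end{align*}
Write $\Pi$ for the posterior distribution of $(\theta_1,\theta_2).$ The last term in \eqref{eq.prior} cancels the term $-\tau\theta$ in \eqref{eq.score}. Therefore
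\begin{align}
	\nabla\log\frac{d\Pi}{d\nu_\kappa}=(R,R),\qquad\nabla\log\frac{d\Pi}{d\nu_0}=(R-\kappa W\theta,\,R-\kappa W\theta).
	\label{eq.gradients}
\end{align}
We measure the size of these perturbations by the statistics
\begin{align*}
	\rho^2=\E_\Pi|R|^2,\qquad q^2=|W|^2+\E_\Pi\big(|W\theta_1|^2+|W\theta_2|^2\big)+\rho^2.
\end{align*}
With $\mathcal W_2$ the quadratic Wasserstein distance, \eqref{eq.gradients} and Lemma \ref{lem.logconcave}(i) give
\begin{align}
	\mathcal W_2(\Pi,\nu_0)\lesssim q.
	\label{eq.wasserstein}
\end{align}

\subsection{Moment bounds}

\begin{lem}
\label{lem.moments}
Assume \eqref{eq.assump}.
\begin{itemize}
\item[(i)] In both experiments, $\E\rho^2\lesssim\tau v$ and $\E q^4\lesssim v^2.$
\item[(ii)] In both experiments, $\E|(I-\Sigma)W|^2\lesssim\tau v.$
\item[(iii)] We have $\E|W_+|^2\geq(\frac12-C\sqrt\tau)v$ in the Poisson experiment and $\E|W_+|^2\leq(\frac12+C\sqrt\tau)v$ in the Gaussian experiment.
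\end{itemize}
\end{lem}

\begin{proof}
{\it (i):} The prior is centered and $(1-2\tau)$-strongly log-concave. By Lemma \ref{lem.logconcave}(ii), $\phi\cdot\theta_i$ has $L^8(\pi)$-norm at most $C|\phi|$ at every point of the sample space. For a vector-valued function $H$ and a scalar function $h,$ both allowed to depend on the parameter,
\begin{align}
	\E\Big[\Big|\int H\,d\xi^\circ\Big|^4\,\Big|\,\theta_1,\theta_2\Big]&\lesssim\Big(\int|H|^2d\Lambda\Big)^2+\int|H|^4d\Lambda,
	\label{eq.fourth}\\
	\Big|\int\phi\,h\,d\Lambda\Big|^2&\leq\tau\int h^2\,d\Lambda.
	\label{eq.bessel}
\end{align}
The first inequality follows from the fourth moment formula for Poisson and Gaussian integrals, and the second from $J\leq\tau I.$

Decompose $W=W^\circ+\overline W$ with $W^\circ=\int\phi\phi^\top d\xi^\circ$ and $\overline W=\int\phi\phi^\top d(t)\,d\Lambda.$ The integrands $H=\phi\phi^\top$ and $H=\phi\,(\phi\cdot\theta_i)$ have $L^4(\pi)$-norm at most $C|\phi|^2,$ and $\int|\phi|^8d\Lambda\leq v^2.$ Hence \eqref{eq.fourth} and Minkowski's inequality give
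\begin{align*}
	\E|W^\circ|^4+\E|W^\circ\theta_i|^4\lesssim v^2.
\end{align*}
By \eqref{eq.taylor}, the first integrand in $R$ has $L^4(\pi)$-norm at most $C|\phi|^3\leq C\sqrt\tau|\phi|^2,$ so the same argument applies with an extra factor $\tau^2.$ For the remaining terms, use \eqref{eq.bessel} with $h=t-d(t)+\kappa t\,d(t),$ with $h=(\phi\cdot\theta_i)d(t)$ and, summing over $j,$ with $h=\phi_jd(t).$ Altogether,
\begin{align}
	\E|R|^4+\E|\overline W\theta_i|^4+\E|\overline W|^4\lesssim\tau^2v^2.
	\label{eq.small}
\end{align}
Conditional Jensen's inequality now yields (i).

{\it (ii):} Let $\theta_-=\theta_1-\theta_2.$ Then $\E_{\nu_0}|W\theta_-|^2=2\tr(W\Sigma W).$ By \eqref{eq.wasserstein}, the $L^2$-norms of $W\theta_-$ under $\nu_0$ and $\Pi$ differ by at most $Cq^2,$ and the latter norm is at most $2q.$ Since $(I-\Sigma)^2\leq I-\Sigma,$
\begin{align}
	|(I-\Sigma)W|^2\leq|W|^2-\tr(W\Sigma W)\leq|W|^2-\tfrac12\E_\Pi|W\theta_-|^2+Cq^3.
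	\label{eq.sigma}
\end{align}
The prior is invariant under $(\theta_1,\theta_2)\mapsto-(\theta_1,\theta_2),$ whereas $g_\theta$ changes sign. The factor $1+g_\theta$ in the Poisson intensity therefore averages out, and in both experiments
\begin{align*}
	\E|W^\circ|^2=v,\qquad\E|W\theta_-|^2\geq\E|W^\circ\theta_-|^2=\int|\phi|^2\,\E(\phi\cdot\theta_-)^2\,d\Lambda.
\end{align*}
By Lemma \ref{lem.logconcave}(i), $\Cov(\theta)\leq2(1-2\tau)^{-1}I.$ Thus $\Cov(\theta_-)=4\E\theta_1\theta_1^\top-\Cov(\theta)\geq(2-C\tau)I,$ and $\E|W\theta_-|^2\geq(2-C\tau)v.$ Also $\E|W|^2=v+\E|\overline W|^2\leq(1+C\tau)v$ and $\E q^3\lesssim v^{3/2}\leq\tau v.$ Taking expectations in \eqref{eq.sigma} proves (ii).

{\it (iii):} In the Gaussian experiment, $W^\circ$ and $-W^\circ$ have the same law, so $\E|W^\circ_+|^2=v/2.$ In the Poisson experiment, Lemma \ref{lem.poisson} applied conditionally on the parameter gives $\E|W_+^\circ|^2\geq\frac12\E\int|\phi|^4(1+g_\theta)d\Lambda=v/2.$ The map $W\mapsto|W_+|$ is $1$-Lipschitz, so the claim follows from \eqref{eq.small}.
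\end{proof}

\subsection{The decision problem}

An action is a pair $(y,A),$ where $y\in\R^m$ and $A$ is a positive semidefinite matrix with $|A|\leq1.$ Let $b=C_1\log(1/v)$ for a large absolute constant $C_1$ and define
\begin{align*}
	T=(\theta_1-y)^\top A(\theta_2-y),\qquad F_{y,A}=(-b)\vee(T\wedge b).
\end{align*}

\begin{lem}
\label{lem.loss}
In each experiment there is a statistic $\Xi\geq0$ with $\E\,\Xi\lesssim\sqrt{\tau v}$ such that, for all actions $(y,A),$
\begin{align*}
	\E_\Pi F_{y,A}\geq-\kappa\tr(AW)-\Xi,\qquad\E_\Pi F_{\bar x,A}\leq-\kappa\tr(AW)+\Xi.
\end{align*}
\end{lem}

\begin{proof}
For a large absolute constant $C_2,$ take
\begin{align*}
	\Xi=C_2\big(q^2+\rho+|(I-\Sigma)W|+v\big)+(b+q)\mathbf 1(q>1/4).
\end{align*}
The last term has expectation at most $Cb\,\E q^4\lesssim v.$ Lemma \ref{lem.moments} and $v\leq\tau^2$ thus give $\E\,\Xi\lesssim\sqrt{\tau v}.$ Both inequalities are trivial if $q>1/4,$ so let $q\leq1/4.$ Then every $\nu_r$ is $\frac12$-strongly log-concave. By \eqref{eq.gradients} and Lemma \ref{lem.logconcave}(i),
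\begin{align}
	\KL(\Pi,\nu_\kappa)\leq2\rho^2\leq1.
	\label{eq.KL}
\end{align}

{\it Fluctuations under $\nu_r$:} Put $\widetilde\theta_i=\theta_i-\bar x,$ $z=\bar x-y$ and $\alpha=z^\top Az.$ Since $0\leq A\leq I,$ we have $|Az|^2\leq\alpha.$ Moreover,
\begin{align}
	T=\alpha+z^\top A(\widetilde\theta_1+\widetilde\theta_2)+\widetilde\theta_1^\top A\widetilde\theta_2.
	\label{eq.T}
\end{align}
By \eqref{eq.wasserstein}, $|W\bar x|\leq|W\E_\Pi\theta_1|+Cq^2\lesssim q.$ As $\nabla Q=(W\theta,W\theta),$ Lemma \ref{lem.logconcave}(i) yields $\mathcal W_2^2(\nu_0,\nu_r)\lesssim\E_{\nu_0}|W\theta|^2\lesssim q^2.$ Consequently $|\E_{\nu_r}\widetilde\theta_i|\lesssim q,$ $|\E_{\nu_r}\nabla Q|\lesssim q$ and $|\E_{\nu_r}\nabla T|\lesssim\sqrt\alpha+q.$ Lemma \ref{lem.logconcave}(ii) then shows that for $p\geq2,$
\begin{align}
	\|Q-\E_{\nu_r}Q\|_{L^p(\nu_r)}\lesssim pq,\qquad\|T-\E_{\nu_r}T\|_{L^p(\nu_r)}\lesssim\sqrt{p\alpha}+p.
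	\label{eq.Lp}
\end{align}
In particular, for $x>0,$
\begin{align}
	\nu_\kappa\big(|T-\E_{\nu_\kappa}T|\geq x\big)\leq C\exp\big(-c\,(x\wedge (x^2/\alpha))\big).
	\label{eq.tail}
\end{align}

{\it The mean under $\nu_\kappa$:} Let $h(r)=\E_{\nu_r}T.$ Then $h(0)=\alpha$ and $h'(0)=-\Cov_{\nu_0}(T,Q).$ Under $\nu_0$ the two vectors are independent, so the last term of \eqref{eq.T} is uncorrelated with every function of only one of them. Its covariance with $Q$ is therefore
\begin{align*}
	\E_{\nu_0}\big[(\widetilde\theta_1^\top A\widetilde\theta_2)(\widetilde\theta_1^\top W\widetilde\theta_2)\big]=\tr(A\Sigma W\Sigma).
\end{align*}
By \eqref{eq.Lp}, the middle term of \eqref{eq.T} has covariance $O(\sqrt\alpha\,q)$ with $Q,$ and
\begin{align*}
	|h''(r)|=\big|\E_{\nu_r}(T-\E_{\nu_r}T)(Q-\E_{\nu_r}Q)^2\big|\lesssim(1+\sqrt\alpha)q^2.
\end{align*}
Since $|\Sigma W\Sigma-W|\leq2|(I-\Sigma)W|,$ we obtain
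\begin{align}
	\big|\E_{\nu_\kappa}T-\alpha+\kappa\tr(AW)\big|\lesssim\sqrt\alpha\,q+q^2+|(I-\Sigma)W|.
	\label{eq.mean}
\end{align}

{\it The case $\alpha\leq b/4$:} If $C_1$ is large, \eqref{eq.mean} gives $|\E_{\nu_\kappa}T|\leq b/2,$ and then \eqref{eq.tail} gives $|\E_{\nu_\kappa}(F_{y,A}-T)|\lesssim e^{-cb}\leq v.$ Truncation is $1$-Lipschitz, so $F_{y,A}$ satisfies the same bound as $T$ in \eqref{eq.Lp}. By \eqref{eq.KL} and Lemma \ref{lem.logconcave}(iii), its means under $\Pi$ and $\nu_\kappa$ differ by at most $C(1+\sqrt\alpha)\rho.$ Hence
\begin{align*}
	\big|\E_\Pi F_{y,A}-\alpha+\kappa\tr(AW)\big|\lesssim\sqrt\alpha\,q+q^2+\rho+|(I-\Sigma)W|+v.
\end{align*}
The first assertion follows because $\alpha-C\sqrt\alpha\,q\geq-C^2q^2.$ For $y=\bar x$ we have $\alpha=0,$ which gives the second.

{\it The case $\alpha>b/4$:} If $C_1$ is large, \eqref{eq.mean} gives $\E_{\nu_\kappa}T\geq3\alpha/4,$ so $\nu_\kappa(T\leq\alpha/2)\leq Ce^{-cb}$ by \eqref{eq.tail}. By Lemma \ref{lem.logconcave}(iii), $\Pi(T\leq\alpha/2)\lesssim1/b.$ Outside this event $F_{y,A}\geq b/8.$ Thus $\E_\Pi F_{y,A}\geq b/8-C\geq1\geq-\kappa\tr(AW).$
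\end{proof}

\subsection{Completion of the proof of Proposition \ref{prop.main}}

Let $\lambda=\tau^{-1/4}\sqrt v\leq1$ and consider the loss $F_{y,A}+\lambda|A|^2,$ which takes values in $[-b,b+1].$ Note that $\sqrt{\tau v}=\tau^{1/4}v/\lambda.$

For $A\geq0$ we have $\tr(AW)\leq|A||W_+|.$ In the Gaussian experiment, Lemma \ref{lem.loss} therefore bounds the posterior loss of every action from below by $-|W_+|^2/(16\lambda)-\Xi.$ By Lemma \ref{lem.moments}(iii), every randomized rule has Bayes risk at least
\begin{align}
	-\Big(\frac1{32}+C\tau^{1/4}\Big)\frac v\lambda.
	\label{eq.riskG}
\end{align}
In the Poisson experiment, choose $y=\bar x$ and $A=(2\lambda)^{-1}W_+\mathbf 1(|W|\leq2\lambda).$ The posterior loss of this action is at most $-(4\lambda)^{-1}|W_+|^2\mathbf 1(|W|\leq2\lambda)+\Xi.$ By Lemma \ref{lem.moments}(i), $\E|W|^2\mathbf 1(|W|>2\lambda)\lesssim v^2/\lambda^2=\sqrt\tau\,v.$ The Bayes risk of this rule is thus at most
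\begin{align}
	-\Big(\frac18-C\tau^{1/4}\Big)\frac v\lambda.
	\label{eq.riskP}
\end{align}
Fix $\tau$ so small that \eqref{eq.riskG} exceeds \eqref{eq.riskP} by at least $v/(16\lambda).$ In the Gaussian experiment we may apply $M$ to the white noise observation, keep $U,$ and use the Poisson rule. The resulting risk exceeds \eqref{eq.riskP} by at most $(2b+1)\E_\pi\|MQ_\theta-P_\theta\|_{\TV}.$ This quantity is therefore at least $\tau^{1/4}\sqrt v/16.$ \qed

\section{Lower bounds for general parameter spaces}
\label{sec.lb}

From now on $\tau$ is the constant of Proposition \ref{prop.main}. The assumption $\sup|\phi|^4\leq v$ in that proposition says that no single observation dominates $W.$ We enforce it by passing to a product of independent copies of the experiment.

\begin{proof}[Proof of Theorem \ref{thm.lb}]
Constants may depend on $L,$ and $n$ is large.

{\it (I) Reduction to a linear family.} Let $B$ be the matrix of Lemma \ref{lem.prior}. Set $K'=B^{-1}K,$ $\pi=\pi_{K'}$ and $\psi=n^{-1/2}B^\top e.$ Then $\E_\pi\theta_1\theta_1^\top\geq(1-\tau)I.$ For $x\in K',$ let $g^x$ be the function that \eqref{eq.approx} assigns to $Bx,$ so that $\|g^x-x\cdot\psi\|\leq n^{-3}.$

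We first discard the set $\mB=\{|\psi|>2\eta\}.$ At each point of $\mX,$ the $L^2(\pi)$-norm of $\theta_1\cdot\psi$ is at least $\frac34|\psi|.$ On $\mB,$ that of $(|\theta_1\cdot\psi|-\eta)_+$ is consequently at least $|\psi|/4.$ On the other hand, $\|(|\theta_1\cdot\psi|-\eta)_+\|\leq\|\theta_1\cdot\psi-g^{\theta_1}\|\leq n^{-3}.$ By Fubini's theorem,
\begin{align}
	\int_\mB|\psi|^2\,dP_0\leq16n^{-6}.
	\label{eq.bad}
\end{align}
Put $\Lambda=nP_0,$ $\phi=s\psi\mathbf 1_{\mB^c}$ and $v_1=\int|\phi|^4d\Lambda,$ where $s$ is the largest number in $(0,\sqrt\tau/4]$ for which $v_1\leq\tau^2/2.$ Then $J\leq s^2B^\top B\leq\tau I$ and $\sup|\phi|^2\leq\tau\eta^2/4.$ Either $v_1=\tau^2/2,$ or $s=\sqrt\tau/4$ and
\begin{align*}
	v_1\geq\frac1n\Big(\int|\phi|^2d\Lambda\Big)^2\geq\frac{s^4}n\big(|B|^2-16n^{-5}\big)^2\gtrsim\frac{m^2}n.
\end{align*}
In both cases
\begin{align}
	v_1\gtrsim u^2\geq n^{-1}\log^8n.
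	\label{eq.v1}
\end{align}

Define $g_\theta,$ $P_\theta$ and $Q_\theta$ as in Section \ref{sec.linear}. Since $s\leq1/4,$ we have $s\theta\in K',$ and $s\theta\cdot\psi$ is within $n^{-3}$ of the function $s(g^{\theta_1}+g^{\theta_2}),$ which is bounded by $1/2.$ As $\chi$ is $1$-Lipschitz and $|\chi(t)-t|\leq(|t|-1/2)_+,$
\begin{align}
	\|g_\theta-g^{s\theta}\|\leq\varepsilon(\theta):=\|\theta\cdot\psi\mathbf 1_\mB\|+2n^{-3},\qquad\E_\pi\varepsilon(\theta)\lesssim n^{-3},
	\label{eq.eps}
\end{align}
where the second bound uses \eqref{eq.bad}.

{\it (II) A kernel for the linear family.} Fix $\delta>\delta_n(\Theta).$ There is a kernel that maps $\mE_n^G(\Theta)$ to $\mE_n^P(\Theta)$ or to $\mE_n^D(\Theta)$ with error at most $\delta.$ In the first case put $n'=n.$ In the second put $n'=n-\sqrt{8n\log n}$ and Poissonize as in \cite{low2007,ray2018}. That is, draw a Poisson variable $N$ with mean $n',$ keep $N\wedge n$ of the observations, and add an independent Poisson process with intensity $(n-n')P_0.$ By Bernstein's inequality, $N>n$ has probability at most $n^{-4}.$

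In both cases we obtain a kernel $M$ whose output under $f_0(1+g)\in\Theta$ is within $\delta+n^{-4}$ of a Poisson process with intensity $(n+n'g)P_0.$ Let $P'_\theta$ be the law of a Poisson process with intensity $(n+n'g_\theta)P_0.$ Using $1+g_\theta\geq1/4,$ \eqref{eq.eps} and \eqref{eq.hellinger}, we find
\begin{align}
	\E_\pi\|MQ_\theta-P_\theta'\|_{\TV}&\leq\delta+Cn^{-5/2},
	\label{eq.kernel}\\
	\E_\pi H^2(P'_\theta,P_\theta)&\lesssim\frac{(n-n')^2}n\int|\phi|^2dP_0\lesssim\sqrt{\frac{v_1}n}\,\log n.
	\label{eq.poissonization}
\end{align}

{\it (III) Independent copies.} Let $k$ be the smallest positive integer with $kv_1\geq\sup|\phi|^4$ and put $v=kv_1.$ Then $v\leq v_1+\sup|\phi|^4\leq\tau^2.$ By \eqref{eq.v1}, $k\leq n$ and $v\geq1/n.$ Take $k$ independent copies of the experiments, each with its own parameter drawn from $\pi.$ The product has the form studied in Section \ref{sec.linear}. Its sample space consists of $k$ disjoint copies of $\mX,$ its convex set is $(K')^k,$ and on the $i$th copy the new function $\phi$ equals the old one in the $i$th block of coordinates and vanishes in the others. It satisfies \eqref{eq.assump} with this $v.$

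Apply Proposition \ref{prop.main} to $M^{\otimes k}.$ Total variation and squared Hellinger distances are subadditive over products, so \eqref{eq.kernel} and \eqref{eq.poissonization} give
\begin{align*}
	\frac{c\sqrt v}{\log(1/v)}\leq k\delta+Cn^{-3/2}+C\Big(\frac{v\log n}{\sqrt{nv_1}}\Big)^{1/2}.
\end{align*}
The left-hand side is at least $c\sqrt v/\log n.$ By \eqref{eq.v1}, the last two terms are $O(\sqrt v\log^{-3/2}n)$ and can be absorbed. Dividing by $k=v/v_1$ yields
\begin{align*}
	\delta\gtrsim\frac{v_1}{\sqrt v\log(1/v)}\gtrsim\frac{v_1}{w_1(1+\log(1/w_1))},\qquad w_1:=\sqrt{v_1}\vee\eta^2,
\end{align*}
since $\sqrt v\leq2w_1.$ The right-hand side is increasing in $v_1,$ and $v_1\gtrsim u^2.$ This proves the theorem.
\end{proof}

\section{Volumes and minimax risks}
\label{sec.geometry}

\subsection{From volume to Gaussian measure}

A set of large volume can be long and thin, and then has small Gaussian measure. We avoid this by passing to an extremal section. We use Milman's theorem (\cite{pisier1989}, Chapter 7): for every symmetric convex body in $\R^j$ there is a centered ellipsoid such that each of the two sets can be covered by $C^j$ translates of the other, with $C$ absolute.

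\begin{proof}[Proof of Theorem \ref{thm.vol}]
Let $0<\varepsilon<1\wedge\limsup_mmV_m(\Theta)^{1/m}.$ For arbitrarily large $m$ there is then a set $K$ as in the definition of $V_m(\Theta)$ with $\vol_m(K)^{1/m}\geq\varepsilon/m.$ Let $\sigma_i$ be the largest value of $\vol_i(K\cap E)^{1/i}$ over $i$-dimensional subspaces $E,$ and choose $j\leq m$ to maximize $j^2\sigma_j.$ Then $j^2\sigma_j\geq\varepsilon m,$ so $\sigma_j\geq\varepsilon/j.$ Since $K$ lies in the unit ball, $\sigma_j\leq2.$ Hence $j\to\infty$ as $m\to\infty.$

Let $K_*\subset\R^j$ be the maximizing section, written in orthonormal coordinates and divided by $\sigma_j.$ It has volume one, and its $i$-dimensional central sections have volume at most $(j/i)^{2i}\leq e^j.$ By Brunn's theorem, the same bound holds for all its affine sections. Let $\sqrt j\,a_1\geq\ldots\geq\sqrt j\,a_j$ be the semi-axes of Milman's ellipsoid for $K_*.$ This ellipsoid contains the box $\prod_l[-a_l,a_l]$ and has volume at most $C^j\prod_la_l.$ The two covering properties therefore imply
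\begin{align*}
	\prod_{l\leq j}a_l\geq C^{-j},\qquad\prod_{l\leq i}a_l\leq C^j\quad\text{for all }i\leq j.
\end{align*}
It follows that $\prod_l(1\wedge a_l)\geq C^{-j},$ so the box has Gaussian measure at least $C^{-j}.$ After enlarging $C,$ so does some translate of $K_*.$ By Anderson's inequality, $\gamma_j(K_*)\geq e^{-Lj}$ with $L$ absolute.

Take $n=\lceil(j/\varepsilon)^2\rceil.$ Then $n^{-1/2}\leq\sigma_j,$ so $K_*$ satisfies \eqref{eq.approx} with $\eta=1$ and no approximation error. For large $j$ we also have $j\geq\log^4n.$ Theorem \ref{thm.lb} gives $\delta_n\gtrsim j^2/n\gtrsim\varepsilon^2$ for arbitrarily large $n.$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.compact}]
Let $A$ bound the densities, so that $\Theta$ is bounded in $L^2(\mu).$ If it is not totally bounded, it contains a sequence in which each element is at distance at least some $\varepsilon>0$ from the affine span of its predecessors. For every $m,$ the set $\Theta$ then contains an $m$-dimensional simplex $D$ of $L^2(\mu)$-volume at least $\varepsilon^m/m!.$ The average of $\vol_m((D-f_0)\cap(f_0-D))$ over $f_0\in D$ is $2^{-m}\vol_m(D).$ Choose $f_0$ for which this value is attained or exceeded. Since $\|h/f_0\|^2\geq A^{-1}\int h^2d\mu$ on that intersection, $V_m(\Theta)^{1/m}\geq\varepsilon/(2\sqrt A\,m).$ This contradicts Theorem \ref{thm.vol}.
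\end{proof}

\subsection{From deficiencies to metric entropy}

We show that a large separated subset of $\mG$ produces a Gaussian vector that nearly lies in $\mG.$ The dimension of this vector is not under our control, which is why \eqref{eq.risk} involves sample sizes larger than $n.$ The first step is Pisier's estimate of the $K$-convexity constant (\cite{pisier1989}, Chapter 2), in the version based on Bernstein's inequality for polynomials that appears in \cite{bourgain1987}.

\begin{lem}
\label{lem.linearize}
Let $\mG$ be a symmetric convex subset of the unit ball of $L^2(P_0),$ and let $\mF\subset\mG$ be a finite set whose elements have norm at most $\rho.$ Let $Z$ be a standard Gaussian vector in a finite-dimensional subspace $E.$ There is a linear map $T:E\to L^2(P_0)$ whose singular values $s_1\geq s_2\geq\ldots$ satisfy
\begin{align*}
	\E\max_{g\in\mF}\langle Z,g\rangle\leq\sum_is_i,\qquad\sum_is_i^2\leq\rho^2,
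\end{align*}
and such that $\E\dist^2(TZ/(2\ell),\mG)\leq4^{-\ell}$ for every integer $\ell\geq1.$
\end{lem}

\begin{proof}
Let $\Phi(z)\in\mF$ maximize $\langle z,g\rangle,$ and let $\Phi=\sum_{i\geq0}\Phi_i$ be its expansion into Hermite components of degree $i.$ Define $T$ by $\Phi_1(z)=Tz.$ Then $\E\langle Z,\Phi(Z)\rangle=\E\langle Z,TZ\rangle\leq\sum_is_i$ and $\sum_is_i^2=\E\|TZ\|^2\leq\rho^2.$

For $|r|\leq1,$ Mehler's formula shows that
\begin{align}
	\sum_ir^i\Phi_i(z)=\E\,\Phi\big(rz+\sqrt{1-r^2}Z\big)
	\label{eq.mehler}
\end{align}
lies in the convex hull of $\mF.$ Polynomials $p$ of degree at most $\ell$ satisfy $|p'(0)|\leq2\ell\max_{|r|\leq1/2}|p(r)|.$ By the Hahn--Banach theorem, there is a signed measure on $[-\frac12,\frac12]$ of total variation at most one that integrates each such $p$ to $p'(0)/(2\ell).$ Integrating \eqref{eq.mehler} against it gives an element of $\mG$ of the form $Tz/(2\ell)+\sum_{i>\ell}c_i\Phi_i(z)$ with $|c_i|\leq2^{-i}.$ The last claim follows from the orthogonality of the $\Phi_i.$
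\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.risk}]
Throughout, $n$ is large and $k\in\{n,2n,4n,\ldots\}.$ Put $\ell_k=\lceil3\log_2k\rceil+2$ and $t_k=2\ell_k/\sqrt k.$

{\it (I) Counting singular values.} Let $T$ be any map given by Lemma \ref{lem.linearize}. We claim that the number $j$ of its singular values that are at least $t_k$ satisfies
\begin{align}
	j\leq N_k:=C\sqrt{k\delta_k}+\log^4k.
	\label{eq.count}
\end{align}
Assume $j\geq\log^4k.$ The singular value decomposition provides orthonormal functions $e=(e_1,\ldots,e_j)$ and a contraction $B:\R^j\to E$ with $TBx=t_k\,x\cdot e.$ If $X\sim\gamma_j,$ then $Z$ has the law of $BX$ plus an independent centered Gaussian vector. The squared distance to $\mG$ is convex, so by Jensen's inequality
\begin{align*}
	\E\dist^2(k^{-1/2}X\cdot e,\mG)\leq4^{-\ell_k}\leq k^{-6}/16.
\end{align*}
By Markov's inequality, the symmetric convex set
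\begin{align*}
	K=\big\{x\in\R^j:\dist(k^{-1/2}x\cdot e,\mG)<k^{-3},\ |x|\leq2\sqrt j\big\}
\end{align*}
has Gaussian measure at least $1/2.$ Theorem \ref{thm.lb} with sample size $k$ and $L=\eta=1$ gives $\delta_k\gtrsim1\wedge (j^2/k).$ Since $\delta_k\to0,$ this proves \eqref{eq.count}, and also $j<\sqrt k.$

Under the assumption of (iii) we can do better. The functions in \eqref{eq.approx} have norm at most $3\sqrt{j/k},$ so we may take $\eta^2\lesssim\sqrt{j/k}\leq j/\sqrt k.$ Theorem \ref{thm.lb} then gives $\delta_k\gtrsim j/(\sqrt k\log k),$ and \eqref{eq.count} holds with $N_k:=C\sqrt k\,\delta_k\log k+\log^4k.$

{\it (II) The entropy bound.} Set $S_n=\sum_kt_kN_k,$ which we may assume to be finite. By the Cauchy--Schwarz inequality, the singular values that are at least $t_n$ sum to at most $\rho\sqrt{N_n}.$ Those in $[t_{2k},t_k)$ sum to at most $t_kN_{2k}\lesssim t_{2k}N_{2k}.$ In the setting of Lemma \ref{lem.linearize}, we thus have
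\begin{align}
	\E\max_{g\in\mF}\langle Z,g\rangle\lesssim\rho\sqrt{N_n}+S_n.
	\label{eq.width}
\end{align}
Consider a finite $(\rho/2)$-separated subset of $\mG$ lying within distance $\rho$ of some $g_0\in\mG.$ Subtracting $g_0$ and halving gives a $(\rho/4)$-separated set $\mF\subset\mG$ with norms at most $\rho.$ Take $E$ to be its span. Sudakov's inequality and \eqref{eq.width} yield $\log\#\mF\lesssim N_n+S_n^2/\rho^2.$

Let $r^2=S_n/\sqrt n,$ so that $nr^2\geq N_n\log n.$ Starting from a single ball of radius between one and two, we refine the covering successively with $\rho=\ldots,8r,4r,2r.$ This takes $O(\log n)$ steps. The logarithm of the number of balls of radius $r$ needed to cover $\mG$ is therefore at most
\begin{align}
	C\big(N_n\log n+S_n^2/r^2\big)\lesssim nr^2.
	\label{eq.entropy}
\end{align}

{\it (III) The risk bound.} Replace each observation, independently with probability $1/2,$ by a draw from $P_0.$ The new sample has $P_0$-density $1+g/2\in[\frac12,\frac32].$ For such densities, the Kullback--Leibler divergence and the squared Hellinger distance are both comparable to $\|g-g'\|^2.$ Yang and Barron (\cite{yang1999}, Theorem 2) show that a class covered by $\exp(n\epsilon^2)$ Kullback--Leibler balls of radius $\epsilon^2$ has minimax Kullback--Leibler risk $O(\epsilon^2).$ Use \eqref{eq.entropy} and replace their estimator by a nearly closest element of the class in Hellinger distance. This gives $R_n(\Theta)\lesssim r^2=S_n/\sqrt n,$ which proves (i) and (iii).

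{\it (IV) Proof of (ii).} In step (II), take for $E$ the subspace of dimension at most $n^A$ from the assumption. Only radii $\rho\geq r\gg n^{-1/2}$ occur, so the projection of $\mF$ on $E$ is $(\rho/8)$-separated and Sudakov's inequality applies as before. Now $T$ has rank at most $n^A.$ In the definition of $S_n$ we may therefore replace $N_k$ by $n^A$ for $k>n^{2A+1}.$ These terms sum to $O(n^{-1/2}\log n),$ and there are $O(\log n)$ others. Hence
\begin{align*}
	S_n\lesssim\log^2n\,\sup_{k\geq n}\delta_k^{1/2}+n^{-1/2}\log^5n=o(\log^2n).
\end{align*}
Step (III) completes the proof.
\end{proof}

\subsection{Regression with random design}

\begin{proof}[Proof of Theorem \ref{thm.reg}]
Subtracting $f_0$ from the data, we may assume $f_0=0.$ Write $p_g$ for the law of one pair $(X_i,Y_i)$ under the regression function $g.$

In Section \ref{sec.linear}, take $g_\theta=\theta\cdot\phi.$ Let $P_\theta$ be the law of a Poisson process with intensity $\Lambda$ whose points $X_i$ carry independent marks $Y_i\sim\mathcal N(g_\theta(X_i),1),$ and let $Q_\theta$ have drift $g_\theta$ on $L^2(\Lambda).$ Under $P_\theta,$ the identity \eqref{eq.score} holds with
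\begin{align*}
	S=\sum_i\phi(X_i)Y_i+U,\qquad W=\sum_i\phi(X_i)\phi(X_i)^\top-J,\qquad\kappa=1,\qquad R=0.
\end{align*}
Here $W=W^\circ$ is a compensated Poisson integral, independent of the parameter. Under $Q_\theta$ the identity holds with $W=0$ and $R=0.$ The proofs of Lemmas \ref{lem.moments} and \ref{lem.loss} and of Proposition \ref{prop.main} apply with these terms set to zero.

In Section \ref{sec.lb}, step (I) is unchanged. In step (II) the added points have law $p_0.$ For $|g|\leq1,$ the squared Hellinger distance between Poisson processes with intensities $n'p_g+(n-n')p_0$ and $np_g$ is at most $n^{-1}(n-n')^2\int(e^{g^2}-1)dP_0\lesssim\|g\|^2\log n.$ We use this for $g=g^{s\theta},$ whose norm is at most $\|g_\theta\|+\varepsilon(\theta).$ We then pass from $g^{s\theta}$ to $g_\theta$ using $H(p_g,p_{g'})\leq\|g-g'\|.$ The errors are of the same order as in \eqref{eq.kernel} and \eqref{eq.poissonization}, so step (III) gives Theorem \ref{thm.lb}.

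The proofs of Theorems \ref{thm.vol} and \ref{thm.risk} use the model only through Theorem \ref{thm.lb} and the comparison of divergences in the risk bound. The latter holds directly, since $\KL(p_g,p_{g'})\asymp H^2(p_g,p_{g'})\asymp\|g-g'\|^2$ for functions bounded by one.
\end{proof}

\appendix

\section*{Appendix}

\section{Technical results}

A probability measure is $\varrho$-strongly log-concave if it has density $e^{-V}$ on a convex set, with $\nabla^2V\geq\varrho I.$

\begin{lem}
\label{lem.logconcave}
Let $\nu$ be $\varrho$-strongly log-concave with $\varrho\geq1/2,$ and let $\Pi$ have a smooth positive density with respect to $\nu.$
\begin{itemize}
\item[(i)] The covariance of $\nu$ is at most $I/\varrho,$ and $\mathcal W_2^2(\Pi,\nu)\lesssim\KL(\Pi,\nu)\leq\E_\Pi|\nabla\log(d\Pi/d\nu)|^2.$
\item[(ii)] For a polynomial $F$ of degree at most two and $p\geq2,$
\begin{align*}
	\|F-\E_\nu F\|_{L^p(\nu)}\lesssim\sqrt p\,|\E_\nu\nabla F|+p\,|\nabla^2F|.
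\end{align*}
\item[(iii)] Let $D=\KL(\Pi,\nu)\leq1.$ If $\|F-\E_\nu F\|_{L^p(\nu)}\leq\sigma p$ for all $p\geq2,$ then $|\E_\Pi F-\E_\nu F|\lesssim\sigma\sqrt D.$ Moreover, $\Pi(G)\leq2/\log(1/\nu(G))$ for every event $G.$
\end{itemize}
\end{lem}

\begin{proof}
Part (i) consists of the Poincar\'e, transportation and logarithmic Sobolev inequalities, see Chapters 4, 5 and 9 of \cite{bakry2014}. The last of these implies $\|F-\E_\nu F\|_p\lesssim\sqrt p\,\|\nabla F\|_p$ for locally Lipschitz $F$ \cite{aida1994}. Apply this first to $F$ and then to $|\nabla F-\E_\nu\nabla F|,$ whose mean and Lipschitz constant are at most $C|\nabla^2F|.$ This gives (ii).

In (iii), the moment bounds imply $\log\E_\nu e^{s(F-\E_\nu F)}\lesssim s^2\sigma^2$ for $|s|\leq c/\sigma.$ The first claim follows from $\E_\Pi h\leq D+\log\E_\nu e^h$ with $h=\pm c\sqrt D(F-\E_\nu F)/\sigma.$ The second follows with $h=\mathbf 1_G\log(1/\nu(G)).$
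\end{proof}

The next lemma is a comparison inequality of the type established by Tropp \cite{tropp2025} for sums of positive semidefinite matrices. For summands of rank one there is a short direct proof.

\begin{lem}
\label{lem.poisson}
Let $N$ be a Poisson process with finite intensity measure $\Lambda,$ let $\phi$ be bounded, and let $W=\int\phi\phi^\top d(N-\Lambda).$ Then $\E|W_+|^2\geq\frac12\int|\phi|^4d\Lambda.$
\end{lem}

\begin{proof}
Let $h$ be the convolution of $x\mapsto x_+^2$ with a smooth symmetric density of small support. Then $h'$ is convex and $h''$ is bounded. Put $F(X)=\tr h(X).$ If $X$ has eigenvalues $\lambda_i$ and a vector $y$ has coordinates $y_i$ in the corresponding eigenbasis, the Daleckii--Krein formula gives
\begin{align*}
	\frac{d^3}{ds^3}F(X+syy^\top)\Big|_{s=0}=2\sum_{i,j,l}h'[\lambda_i,\lambda_j,\lambda_l]\,y_i^2y_j^2y_l^2\geq0.
\end{align*}
Here $h'[\cdot,\cdot,\cdot]$ is the second divided difference, which is non-negative by convexity.

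For $0\leq r\leq1,$ let $X_r$ be the integral of $\phi\phi^\top$ against the sum of a compensated Poisson process with intensity $r\Lambda$ and an independent white noise with intensity $(1-r)\Lambda.$ Taking the difference of the two generators and writing $Y=\phi\phi^\top,$
\begin{align*}
	\frac d{dr}\E F(X_r)=\int\E\Big[F(X_r+Y)-F(X_r)-DF(X_r)[Y]-\tfrac12D^2F(X_r)[Y,Y]\Big]d\Lambda.
\end{align*}
The integrand is non-negative by Taylor's theorem, so $\E F(W)\geq\E F(X_0).$ Let the support of the smoothing density shrink to zero. Since $X_0$ and $-X_0$ have the same law, $\E|(X_0)_+|^2=\frac12\E|X_0|^2=\frac12\int|\phi|^4d\Lambda.$
\end{proof}

The extremal choice in the last lemma is modelled on the position of maximal Gaussian measure studied by Bobkov \cite{bobkov2011}.

\begin{lem}
\label{lem.prior}
Let $K\subset\R^m$ be bounded, symmetric and convex with $\gamma_m(K)\geq e^{-Lm}.$ There is an invertible contraction $B$ with $|B|^2\geq c(L,\tau)\,m$ such that $\E\theta_1\theta_1^\top\geq(1-\tau)I$ under the prior $\pi_{B^{-1}K}.$
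\end{lem}

\begin{proof}
Let $(\zeta_1,\zeta_2)$ be the Gaussian vector whose density on $\R^{2m}$ is proportional to \eqref{eq.prior}. Let $p(B)$ be the probability that $B\zeta_1$ and $B\zeta_2$ both lie in $K.$ Choose $B$ to maximize the continuous function $p(B)|\det B|^{2\tau}$ over all contractions. The density of $(\zeta_1,\zeta_2)$ with respect to $\gamma_{2m}$ is at least $(1-2\tau)^{m/2}.$ Hence $|\det B|^{2\tau}\geq p(I)\geq e^{-(2L+1)m},$ and $|B|^2\geq m|\det B|^{2/m}\geq c(L,\tau)\,m.$

For a unit vector $y$ and small $s\geq0,$ the matrix $B(I-syy^\top)$ is also a contraction. The derivative of the logarithm of the objective at $s=0$ is thus non-positive. Computing it by a change of variables gives
\begin{align*}
	2-\E\big[(y\cdot\theta_1)^2+(y\cdot\theta_2)^2-\tau(y\cdot\theta)^2\big]-2\tau\leq0,
\end{align*}
with the expectation taken under $\pi_{B^{-1}K}.$ Since $\theta_1$ and $\theta_2$ have the same law, $\E(y\cdot\theta_1)^2\geq1-\tau.$
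\end{proof}

\section{Facts about the Le Cam deficiency}
\label{sec.LeCam}

Let $\mE=(Q_f:f\in\Theta)$ and $\mE'=(P_f:f\in\Theta)$ be dominated experiments on standard Borel spaces. The deficiency of $\mE$ with respect to $\mE'$ is the smallest error with which $\mE'$ can be simulated from $\mE,$
\begin{align*}
	\delta(\mE,\mE')=\inf_M\sup_{f\in\Theta}\|MQ_f-P_f\|_{\TV},
\end{align*}
where $M$ runs over Markov kernels and $\|P-Q\|_{\TV}=\sup_G|P(G)-Q(G)|.$ The Le Cam distance is $\delta(\mE,\mE')\vee\delta(\mE',\mE).$ Two sequences of experiments are asymptotically equivalent if it tends to zero.

The Hellinger distance $H$ dominates total variation. Let $P,P'$ be the laws of Poisson processes with intensities $h\mu$ and $h'\mu,$ or the laws of white noise on $L^2(\mu)$ with drifts $2\sqrt h$ and $2\sqrt{h'}.$ In both cases
\begin{align}
	H^2(P,P')=2-2\exp\Big(-\frac12\int(\sqrt h-\sqrt{h'})^2d\mu\Big)\leq\int\frac{(h-h')^2}{h}\,d\mu.
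	\label{eq.hellinger}
\end{align}

\end{document}
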